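\documentclass[11pt,letterpaper]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[marginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Num}{\mathcal{N}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\let\mf\mathfrak
\let\le\leqslant \let\ge\geqslant

\title{Heights, morphisms, and fixed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f : \P^m \to \P^M$ be a nonconstant morphism over a number field $K$.
Olechnowicz counted the $K$-rational points $P$ with $H(f(P)) \le X$, with an error term whose dependence on $f$ is explicit.
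We give a short proof of this theorem, error term included, from textbook algebraic number theory.
Points are counted only in cosets of finitely many lattices that do not depend on $f$, and the boundary of the counting region is controlled by a product of covering numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

Write $H$ for the absolute multiplicative Weil height, and fix a number field $K$ of degree $n$.
Schanuel \cite{Schanuel} showed that the number of points of $\P^m(K)$ of height at most $X$ is a constant times $X^{n(m+1)}$, with a power-saving error.
To count members of a parametrized family, one needs the analogous estimate for
\[
\Num_f(X) := \#\{P \in \P^m(K) : H(f(P)) \le X\},
\]
where $f : \P^m \to \P^M$ is a nonconstant morphism over $K$.

The main term belongs to the general theory of Franke--Manin--Tschinkel \cite{FMT} and Peyre \cite{Peyre}.
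Error terms have come from extending Schanuel's method.
Masser and Vaaler \cite{MV} simplified it and allowed general distance functions at the infinite places.
Widmer \cite{Widmer} and Frei--Widmer \cite{FW} also modified the height at finitely many finite places, and made the errors explicit.
Morphisms between spaces of equal dimension were treated by Bruin and Manterola Ayala \cite{BMA}, by Siu \cite[Theorem 3.29]{Siu}, and by Phillips \cite{Phillips}, who shortened the geometric part using o-minimality.

The estimate with explicit dependence on $f$ is due to Olechnowicz \cite[Theorem 1.3]{Ol}, and we know of no other proof of it.
That proof develops projective spaces over finite rings, local and global densities of excess divisors, and reduced bases of the unit lattice.
It also imports two substantial results of Widmer: a counting principle uniform in the lattice \cite[Theorem 5.4]{Widmer}, and a Lipschitz parametrization of the boundary of Schanuel's domain \cite[Lemma 7.1]{Widmer}.

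\begin{q}
How much of this apparatus does the theorem require?
\end{q}

\noindent
We prove the full statement without any of it.

\subsection*{Notation}

Let $m \ge 1$ and put $k := m+1$.
The symbols $h$, $R$, $w$, $r$, $r_2$, $d_K$ stand for the class number, regulator, number of roots of unity, unit rank, number of complex places, and absolute discriminant of $K$.

At a place $v$, the absolute value $|\cdot|_v$ extends the usual one on $\Q_v$, and $n_v := [K_v : \Q_v]$.
Applied to a tuple of numbers or of polynomials, $|\cdot|_v$ means the maximum over all entries or coefficients.
For finite $v$, let $\mf p_v$ be the prime ideal and $O_v \subset K_v$ the valuation ring.
The coordinates of a nonzero $x \in K^k$ generate a fractional ideal $\langle x \rangle$, and
\[
H(x)^n = \prod_v |x|_v^{n_v}, \qquad \frac{1}{\Nm \langle x \rangle} = \prod_{v \nmid \infty} |x|_v^{n_v}.
\]
The measure $\mu_v$ on $K_v^k$ is Lebesgue measure if $v \mid \infty$ (with $\C = \R^2$), and Haar measure with $\mu_v(O_v^k) = 1$ otherwise.

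Suppose $f$ is given by a tuple $F = (F_0, \ldots, F_M)$ of forms of degree $d \ge 1$ over $K$ with no common zero in $\P^m(\overline K)$.
Put $H(f)^n := \prod_v |F|_v^{n_v}$ and
\[
\nu_v(z) := \big( |F(z)|_v / |F|_v \big)^{1/d} \qquad (z \in K_v^k).
\]
The function $\nu_v$ is continuous, is unchanged when $F$ is rescaled, and satisfies $\nu_v(\lambda z) = |\lambda|_v \nu_v(z)$.
If $x$ is a coordinate vector of $P$, then
\begin{equation} \label{eq:height}
H(f(P))^{n/d} = H(f)^{n/d} \prod_v \nu_v(x)^{n_v}.
\end{equation}
The Nullstellensatz gives identities $X_i^e = \sum_j G_{ij} F_j$ with forms $G_{ij}$ of degree $e-d$.
Evaluating them at $z$ shows that there are constants $C_v$, almost all equal to $1$, with
\begin{equation} \label{eq:Cv}
|z|_v \le C_v \, \nu_v(z) \qquad (z \in K_v^k).
\end{equation}
Fix any such constants, and put $C_f^0 := \prod_{v \nmid \infty} C_v^{n_v}$ and $C_f^\infty := \max_{v \mid \infty} C_v$.

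For $v \mid \infty$, the compact set $D_{f,v} := \{\nu_v \le 1\}$ has boundary $\partial D_{f,v} = \{\nu_v = 1\}$.
The local factors are
\[
c_{K,v}(f) := \mu_v(D_{f,v}) \quad (v \mid \infty),
\qquad
c_{K,v}(f) := \int_{O_v^k} \Big( \frac{|z|_v}{\nu_v(z)} \Big)^{n_v k} d\mu_v(z) \quad (v \nmid \infty).
\]
Their products over the infinite and the finite places are $c_{K,\infty}(f)$ and $c_{K,0}(f)$, and
\[
c_K(f) := \frac{hR\,k^r}{w\,\zeta_K(k)} \Big( \frac{2^{r_2}}{\sqrt{d_K}} \Big)^{k} \, \frac{c_{K,\infty}(f)\, c_{K,0}(f)}{H(f)^{nk/d}}.
\]

Constants implied by $\ll$ and $O$ depend only on $m$ and $K$ unless a subscript says otherwise.
In particular, they are independent of $d$, $M$, $f$, and $X$.

\subsection*{Main result}

\begin{thm}[Olechnowicz] \label{thm:main}
With notation as above:
\begin{enumerate}[(i)]
\item There is a pair $(N_f, L_f)$ such that, for every $v \mid \infty$, at most $N_f$ maps $[0,1]^{n_v k-1} \to K_v^k$ of Lipschitz constant at most $L_f$ suffice to cover $\partial D_{f,v}$.
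\item Take any such pair.
Put $L := L_f + C_f^\infty$ if $r > 0$, and $L := L_f$ if $r = 0$.
Put $\ell(X) := 1 + \log^+ X^{1/d}$ if $n = m = 1$, and $\ell(X) := 1$ otherwise.
Then for every $X \ge 0$,
\begin{multline*}
\big| \Num_f(X) - c_K(f) X^{nk/d} \big|
\ll N_f^{r+1} c_{K,0}(f) (C_f^0)^{d/n} \Big( \frac{L X^{1/d}}{H(f)^{1/d}} \Big)^{nk-1} \ell(X) \\
+ \big( N_f^{r+1} (C_f^0)^{dk} + c_K(f) \big) X^{n/d}.
\end{multline*}
\end{enumerate}
\end{thm}

\subsection*{Remarks}

\begin{rmk}
The bound in \cite{Ol} has $N_f^n$ where ours has $N_f^{r+1}$.
Since $r + 1 \le n$, Theorem \ref{thm:main} contains it, including both of its special cases ($nm > 1$ and $r = 0$).
\end{rmk}

\begin{rmk}
The statement in \cite{Ol} gives the unit polydisc measure $1$ at every place.
At the infinite places, the proof and the examples there use Lebesgue measure, as we do.
This is the normalization that returns Schanuel's constant when $f$ is the identity.
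\end{rmk}

\begin{rmk}
Besides the Nullstellensatz, the Chinese Remainder Theorem, the finiteness of $h$, and the Euler product for $\zeta_K$, we quote only the following classical facts \cite[Chapters V and VI]{Lang}.
\begin{enumerate}[(A)]
\item If $v_0, \ldots, v_r$ are the infinite places, then $u \mapsto (n_{v_j} \log |u|_{v_j})_{1 \le j \le r}$ maps $\mathcal{O}_K^\times$ onto a lattice of covolume $R$ in $\R^r$, with kernel of order $w$.
\item A nonzero fractional ideal $\mf c$ is a lattice of covolume $2^{-r_2} \sqrt{d_K} \Nm \mf c$ in $\prod_{v \mid \infty} K_v$.
\item For every $Y > 0$, there are $O(Y)$ nonzero integral ideals of norm at most $Y$.
\end{enumerate}
\end{rmk}

\subsection*{Sketch}

The outline is Schanuel's: pick ideal class representatives and a fundamental domain for the units, count lattice points, and apply M\"obius inversion.
Three choices make it short.

\emph{One weight at the finite places.}
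On primitive vectors, the cancellation in $F(x)$ is periodic modulo an ideal $\mf R$.
This observation, and the ideal $\mf R$, come from \cite{Ol}; see also \cite{BMA}.
We do not sort points by their excess divisors.
Instead we record the cancellation in a single periodic weight, whose $k$-th moment is read off from the integrals defining $c_{K,0}(f)$.

\emph{Fixed lattices.}
Congruences modulo $\mf R$ and the M\"obius sum ordinarily produce infinitely many lattices, which is why a uniform counting principle is needed.
We represent the ideal classes by $\mf c_i \mf R^{-1}$, where the $\mf c_i$ depend only on $K$.
A congruence class modulo $\mf R$ is then a coset of $\mf c_i^{\oplus k}$.
We also postpone the inversion to the end, where it acts on a function of one real variable.
Only $h$ lattices ever occur, and the classical tiling argument \cite[VI, \S2]{Lang} is enough to count in them.

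\emph{Covering numbers.}
As in \cite{MV}, the counting region is the preimage under $(\nu_v)_{v \mid \infty}$ of a set $U \subset \R^{r+1}$ that depends only on $K$.
Its boundary lies in the image of $\partial U \times \prod_v \partial D_{f,v}$ under scalar multiplication.
Such polar coordinates also underlie \cite[Lemma 3]{MV} and \cite[Lemma 7.1]{Widmer}.
We do not parametrize the boundary, however; we just multiply the covering numbers of the factors.
We also cut out $U$ using only $r$ of the $r+1$ places, so that the volume is a single application of Fubini's theorem.

\subsection*{Plan}

Section \ref{sec:finite} constructs the weight.
Section \ref{sec:infinite} proves part (i) of Theorem \ref{thm:main} and the lattice point estimate.
Section \ref{sec:final} combines them to prove part (ii).

\section{Nonarchimedean weights} \label{sec:finite}

For a finite place $v$, define $g_v : O_v^k \to \R$ by
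\[
g_v(z) := \begin{cases} \nu_v(z)^{-n_v} & \text{if } |z|_v = 1, \\ 0 & \text{if } |z|_v < 1. \end{cases}
\]

\begin{lem} \label{lem:local}
The nonzero values of $g_v$ are at least $1$, and
\begin{equation} \label{eq:moment}
\int_{O_v^k} g_v^k \, d\mu_v = (1 - \Nm \mf p_v^{-k}) \, c_{K,v}(f).
\end{equation}
Moreover, there is an integer $e_v \ge 0$ with $\Nm \mf p_v^{e_v} \le C_v^{d n_v}$ such that:
\begin{enumerate}[(i)]
\item if $e_v = 0$, then $\nu_v = |\cdot|_v$ and $c_{K,v}(f) = 1$;
\item if $e_v > 0$, then $g_v(z)$ depends only on $z$ modulo $\mf p_v^{e_v}$.
\end{enumerate}
\end{lem}

\begin{proof}
The integrand defining $c_{K,v}(f)$ is invariant under scaling.
So the region $|z|_v < 1$ contributes $\Nm \mf p_v^{-k} c_{K,v}(f)$ to the integral, and the sphere $|z|_v = 1$ contributes the rest.
This is \eqref{eq:moment}.

Rescale $F$ so that $|F|_v = 1$, and write $\ord F(z)$ for the least $\mf p_v$-adic order of a coordinate of $F(z)$.
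On the sphere, the integrality of $F$ and \eqref{eq:Cv} give
\[
1 \le g_v(z)^d = \Nm \mf p_v^{\ord F(z)} \le C_v^{d n_v}.
\]
Let $e_v$ be the largest value of $\ord F(z)$ on the sphere.
If $e_v = 0$, then $\nu_v = 1$ on the sphere, and (i) follows by homogeneity.
If $e_v > 0$, then the class of $z$ modulo $\mf p_v^{e_v}$ determines whether $z$ is on the sphere.
It also determines $F(z)$ modulo $\mf p_v^{e_v}$, hence $\min\{\ord F(z), e_v\}$.
On the sphere this minimum is $\ord F(z)$, which proves (ii).
\end{proof}

\begin{eg}
Take $K = \Q$ and $F = (pX^d + Y^d, Y^d)$ with $p$ prime and $d \ge 2$.
Then $e_p = 1$.
The weight $g_p(x,y)$ is $1$ on the $p^2 - p$ classes with $p \nmid y$, and $p^{1/d}$ on the other $p-1$ nonzero classes.
Thus \eqref{eq:moment} gives $c_{\Q,p}(f) = (p + p^{2/d})/(p+1)$.
\end{eg}

Since $e_v = 0$ whenever $C_v = 1$, we may define
\[
\mf R := \prod_{v \nmid \infty} \mf p_v^{e_v}
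\quad\text{and}\quad
Z := \zeta_K(k) \prod_{\mf p \mid \mf R} (1 - \Nm \mf p^{-k}).
\]
Note that
\begin{equation} \label{eq:NR}
\Nm \mf R \le (C_f^0)^d \quad\text{and}\quad Z \le \zeta_K(k).
\end{equation}

\begin{propn} \label{propn:weight}
For every nonzero fractional ideal $\mf a$ there is a function $g : \mf a^{\oplus k} \to \{0\} \cup [1, \infty)$, constant on the cosets of $(\mf{aR})^{\oplus k}$, with the following properties.
\begin{enumerate}[(i)]
\item For $x \ne 0$, we have $g(x) > 0$ exactly when $\langle x \rangle \mf a^{-1}$ is coprime to $\mf R$.
In that case,
\[
\prod_{v \nmid \infty} \nu_v(x)^{n_v} = \frac{1}{g(x) \Nm \langle x \rangle}.
\]
\item The average of $g^k$ over the $\Nm \mf R^k$ cosets is $c_{K,0}(f) Z / \zeta_K(k)$.
\end{enumerate}
\end{propn}

\begin{proof}
Choose a generator $a_v$ of $\mf a O_v$ for each $v \mid \mf R$, and put
\[
g(x) := \prod_{v \mid \mf R} g_v(x / a_v).
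\]
The factor at $v$ vanishes if $\mf p_v$ divides $\langle x \rangle \mf a^{-1}$.
Otherwise $|x|_v = |a_v|_v$, and the factor is $(|x|_v / \nu_v(x))^{n_v}$.
Together with Lemma \ref{lem:local}(i), this proves (i).

By the Chinese Remainder Theorem, $x \mapsto (x/a_v)_v$ induces a bijection
\[
(\mf a / \mf{aR})^{\oplus k} \longrightarrow \prod_{v \mid \mf R} (O_v / \mf p_v^{e_v} O_v)^{\oplus k}.
\]
Lemma \ref{lem:local}(ii) now shows that $g$ is constant on cosets, and that the average of $g^k$ is the product over $v \mid \mf R$ of the integrals \eqref{eq:moment}.
As $c_{K,v}(f) = 1$ at the other finite places, (ii) follows.
\end{proof}

\section{Geometry of numbers} \label{sec:infinite}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Identify $K_v^k$ with $\R^{n_v k}$.
The map $z \mapsto z / \nu_v(z)$ sends the surface of the cube $[-1,1]^{n_v k}$ onto $\partial D_{f,v}$.
It is Lipschitz on that surface, because $\nu_v^d$ is a maximum of moduli of polynomials and is bounded away from $0$ there.
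Now restrict the map to each of the $2 n_v k$ faces.
\end{proof}

From now on, $(N_f, L_f)$ is any pair as in Theorem \ref{thm:main}(i).

\subsection{The counting region}

Index the infinite places by $j = 0, \ldots, r$, and write $n_j$, $\nu_j$, $D_j$ accordingly.
Embed $K^k$ diagonally in
\[
V := \prod_{v \mid \infty} K_v^k \cong \R^{nk},
\quad\text{and put}\quad
\rho(z) := \prod_{j=0}^r \nu_j(z_j)^{n_j} \quad (z \in V).
\]
Fix a half-open fundamental parallelotope $\Delta \subset \R^r$ for the lattice in (A), depending only on $K$.
(If $r = 0$, then $\Delta$ is a point, of volume $R = 1$.)
Define
\begin{align*}
U &:= \Big\{ s \in (0,\infty)^{r+1} : \prod_{j=0}^r s_j^{n_j} \le 1 \text{ and } (n_j \log s_j)_{1 \le j \le r} \in \Delta \Big\}, \\
S &:= \big\{ z \in V : (\nu_j(z_j))_{0 \le j \le r} \in U \big\}.
\end{align*}
The set $U$ is bounded, so by \eqref{eq:Cv} $S$ is a bounded Borel set.
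It does not contain $0$.

\begin{lem} \label{lem:domain} \hfill
\begin{enumerate}[(i)]
\item Let $z \in V$ and $t > 0$.
The number of units $u$ with $uz \in tS$ is $w$ if $0 < \rho(z) \le t^n$, and $0$ otherwise.
\item $\vol S = k^r R \, c_{K,\infty}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
By homogeneity it is enough to prove (i) for $t = 1$.
Multiplication by a unit preserves $\rho(z)$.
When $\rho(z) > 0$, it translates $(n_j \log \nu_j(z_j))_{1 \le j \le r}$ by the image of that unit in $\R^r$.
So (i) follows from (A).

For (ii), put $q_j := \nu_j(z_j)^{n_j k}$.
The set $\{z_j : q_j \le a\}$ is the dilate $a^{1/(n_j k)} D_j$, which has volume $a \vol D_j$.
Hence $z \mapsto (q_0, \ldots, q_r)$ carries Lebesgue measure on $V$ to $c_{K,\infty}(f)$ times Lebesgue measure on $[0,\infty)^{r+1}$.
In these variables, $S$ is defined by
\[
(\log q_1, \ldots, \log q_r) \in k\Delta
\quad\text{and}\quad
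0 < q_0 \le (q_1 \cdots q_r)^{-1}.
\]
Integrating over $q_0$ first leaves $\int dq_1 \cdots dq_r / (q_1 \cdots q_r) = \vol(k\Delta) = k^r R$.
\end{proof}

\subsection{Covering the boundary}

\begin{lem} \label{lem:cover}
For every $t > 0$, the boundary $\partial S$ is covered by $O\big(N_f^{r+1} (1 + tL)^{nk-1}\big)$ sets of diameter $O(1/t)$.
\end{lem}

\begin{proof}
Write $C := C_f^\infty$.
For $T \ge 0$, the cube $[0,1]^a$ splits into at most $(2+T)^a$ subcubes of side at most $1/(1+T)$.
Taking $T = tL_f$ and applying the maps that cover $\partial D_j$, we find that
\begin{enumerate}[(a)]
\item $\partial D_j$ is a union of $O\big(N_f (1 + tL_f)^{n_j k - 1}\big)$ pieces of diameter $O(1/t)$.
\end{enumerate}
Next, $U$ is the image of $(0,1] \times \Delta$ under
\[
(\tau, y) \longmapsto \big( \tau e^{-(y_1 + \cdots + y_r)/n_0}, \, e^{y_1/n_1}, \ldots, e^{y_r/n_r} \big),
\]
a diffeomorphism of $\R^{r+1}$ onto the open set $\R \times (0,\infty)^r$.
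So $\partial U$ is the image of the $2r+2$ faces of $[0,1] \times \overline\Delta$ under a smooth map that depends only on $K$.
Taking $T = tC$, we find that
\begin{enumerate}[(a)] \setcounter{enumi}{1}
\item $\partial U$ is a union of $O\big((1 + tC)^r\big)$ pieces of diameter $O(1/(tC))$.
\end{enumerate}

Let $z \in \partial S$.
By continuity, $s := (\nu_j(z_j))_j$ lies in $\partial U$.
We can write $z_j = s_j \omega_j$ with $\omega_j \in \partial D_j$; if $s_j = 0$, then $z_j = 0$ and any $\omega_j$ will do.
Here $s_j \ll 1$, and $|\omega_j| \le C$ by \eqref{eq:Cv}.
Suppose that $z' \in \partial S$ has its $s', \omega_0', \ldots, \omega_r'$ in the same pieces as $s, \omega_0, \ldots, \omega_r$.
Then
\[
|z_j - z_j'| \le C\,|s_j - s_j'| + s_j' \, |\omega_j - \omega_j'| \ll 1/t.
\]
The number of ways to choose the pieces is
\[
\ll N_f^{r+1} (1 + tC)^r (1 + tL_f)^{nk - r - 1} \le N_f^{r+1} (1 + tL)^{nk-1}.
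\]
When $r = 0$ the factor involving $C$ is absent, so the last inequality holds in that case too.
\end{proof}

\begin{propn} \label{propn:count}
Let $\Lambda \subset V$ be a lattice of full rank.
For all $\xi \in V$ and $t > 0$,
\[
\#\big( (\xi + \Lambda) \cap tS \big)
= \frac{k^r R \, c_{K,\infty}(f)}{\det \Lambda} \, t^{nk}
+ O_{m,K,\Lambda}\Big( N_f^{r+1} \big(1 + (tL)^{nk-1}\big) \Big).
\]
\end{propn}

\begin{proof}
Let $\Pi \ni 0$ be a half-open fundamental parallelotope for $\Lambda$, and tile $V$ by the sets $x + \Pi$ with $x \in \xi + \Lambda$.
Both the left-hand side and $\vol(tS)/\det\Lambda$ lie between the number of tiles contained in $tS$ and the number of tiles meeting $tS$.
Tiles are connected, so these two numbers differ by at most the number of tiles meeting $t\,\partial S$.
A set of diameter $O(1)$ meets $O_{m,K,\Lambda}(1)$ tiles.
Now apply Lemmas \ref{lem:cover} and \ref{lem:domain}(ii).
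\end{proof}

\section{Proof of the Main Theorem} \label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The case $X = 0$ is trivial.
Throughout, $\mf b$ ranges over the nonzero integral ideals coprime to $\mf R$.
For $Y > 0$, put
\[
A(Y) := \#\{P \in \P^m(K) : H(f(P))^{n/d} \le Y\},
\qquad
A^*(Y) := \sum_{\mf b} A(Y / \Nm \mf b).
\]
Thus $\Num_f(X) = A(X^{n/d})$, while $A^*(Y)$ counts the pairs $(P, \mf b)$ with $H(f(P))^{n/d} \Nm \mf b \le Y$.

\smallskip
\noindent\textit{Step 1---From pairs to lattice points.}
Fix ideal class representatives $\mf c_1, \ldots, \mf c_h$ depending only on $K$.
The fractional ideals $\mf a_i := \mf c_i \mf R^{-1}$ also represent the classes.
Let $g_i$ be the weight attached to $\mf a_i$ by Proposition \ref{propn:weight}.
It is constant on the cosets of $\Lambda_i := \mf c_i^{\oplus k}$.

Given a pair $(P, \mf b)$, there is exactly one $i$ for which $P$ has a coordinate vector $x$ with $\langle x \rangle = \mf a_i \mf b$, and this $x$ is unique up to a unit.
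By Proposition \ref{propn:weight}(i), the vectors that arise are precisely the nonzero $x \in \mf a_i^{\oplus k}$ with $g_i(x) > 0$.
For these, the same Proposition and \eqref{eq:height} give
\[
H(f(P))^{n/d} \Nm \mf b = \frac{H(f)^{n/d} \rho(x)}{g_i(x) \Nm \mf a_i}.
\]
So the pair is counted by $A^*(Y)$ if and only if $\rho(x) \le t_i(x)^n$, where $t_i(x) > 0$ is defined by
\[
t_i(x)^n := \frac{g_i(x) \Nm \mf c_i}{\Nm \mf R} \cdot \frac{Y}{H(f)^{n/d}}.
\]
The number $t_i(x)$ depends only on $x$ modulo $\Lambda_i$.
By Proposition \ref{propn:weight}(i), it is also unchanged when $x$ is multiplied by a unit.
Since $\rho(x) > 0$ for $x \ne 0$, and $0 \notin S$, Lemma \ref{lem:domain}(i) yields the exact formula
\begin{equation} \label{eq:exact}
A^*(Y) = \frac{1}{w} \sum_{i=1}^h \sum_{\xi} \#\big( (\xi + \Lambda_i) \cap t_i(\xi) S \big).
\end{equation}
Here $\xi$ runs over representatives of those classes in $\mf a_i^{\oplus k} / \Lambda_i$ on which $g_i > 0$.
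In particular, $A^*(Y)$ and $A(Y)$ are finite.

\smallskip
\noindent\textit{Step 2---Summing over cosets.}
Apply Proposition \ref{propn:count} to each term of \eqref{eq:exact}.
The lattices $\Lambda_i$ depend only on $m$ and $K$, so the implied constants do too.
By (B) we have $\det \Lambda_i = (2^{-r_2} \sqrt{d_K} \Nm \mf c_i)^k$.
By Proposition \ref{propn:weight}(ii), the main terms therefore add up to
\[
\frac{k^r R \, c_{K,\infty}(f)}{w} \Big( \frac{2^{r_2}}{\sqrt{d_K}} \Big)^k \frac{Y^k}{H(f)^{nk/d}}
\sum_{i=1}^h \frac{1}{\Nm \mf R^k} \sum_\xi g_i(\xi)^k
= Z \, c_K(f) \, Y^k.
\]

For the errors, put $\sigma := k - 1/n$, so that $t^{nk-1} = (t^n)^\sigma$.
There are at most $\Nm \mf R^k$ classes $\xi$ for each $i$, and $g_i(\xi) \ge 1$ on each of them.
Hence
\[
\sum_\xi \Big( \frac{g_i(\xi)}{\Nm \mf R} \Big)^\sigma
\le \frac{1}{\Nm \mf R^\sigma} \sum_\xi g_i(\xi)^k
\le c_{K,0}(f) \Nm \mf R^{1/n},
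\]
again by Proposition \ref{propn:weight}(ii).
Using \eqref{eq:NR}, we conclude that for all $Y > 0$,
\begin{equation} \label{eq:Astar}
A^*(Y) = Z \, c_K(f) \, Y^k + O(\alpha Y^\sigma + \beta),
\end{equation}
where
\[
\alpha := N_f^{r+1} c_{K,0}(f) (C_f^0)^{d/n} \Big( \frac{L}{H(f)^{1/d}} \Big)^{nk-1}
\quad\text{and}\quad
\beta := N_f^{r+1} (C_f^0)^{dk}.
\]

\smallskip
\noindent\textit{Step 3---Inversion.}
Heights are at least $1$, so $A$ and $A^*$ vanish on $(0,1)$.
M\"obius inversion over the ideals coprime to $\mf R$ thus gives
\[
A(Y) = \sum_{\Nm \mf b \le Y} \mu_K(\mf b) \, A^*(Y / \Nm \mf b),
\]
where $\mu_K$ is the M\"obius function of $K$.
The Euler product gives $\sum_{\mf b} \mu_K(\mf b) \Nm \mf b^{-k} = 1/Z$.
Inserting \eqref{eq:Astar} and using $Z \ll 1$, we obtain
\[
|A(Y) - c_K(f) Y^k|
\ll c_K(f) Y^k \sum_{\Nm \mf b > Y} \frac{1}{\Nm \mf b^k}
+ \alpha Y^\sigma \sum_{\Nm \mf b \le Y} \frac{1}{\Nm \mf b^\sigma}
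+ \beta \sum_{\Nm \mf b \le Y} 1.
\]
By (C), the last sum is $O(Y)$.
Splitting the first sum into the ranges $2^j Y < \Nm \mf b \le 2^{j+1} Y$ and applying (C) to each shows that it is $O(Y^{1-k})$.
If $nm > 1$, then $\sigma > 1$ and the middle sum is at most $\zeta_K(\sigma)$.
Otherwise $K = \Q$ and $\sigma = 1$, and the middle sum is at most $1 + \log^+ Y$.
Setting $Y = X^{n/d}$ gives
\[
\big| \Num_f(X) - c_K(f) X^{nk/d} \big|
\ll \alpha X^{(nk-1)/d} \ell(X) + \big( \beta + c_K(f) \big) X^{n/d},
\]
which is the asserted bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMA}
P.~Bruin and I.~Manterola Ayala,
\emph{Counting rational points on weighted projective spaces over number fields},
arXiv:2302.10967.

\bibitem{FMT}
J.~Franke, Yu.~I.~Manin, and Yu.~Tschinkel,
\emph{Rational points of bounded height on Fano varieties},
Invent. Math. \textbf{95} (1989), 421--435.

\bibitem{FW}
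C.~Frei and M.~Widmer,
\emph{Schanuel's theorem for heights defined via extension fields},
arXiv:1208.4786.

\bibitem{Lang}
S.~Lang,
\emph{Algebraic number theory},
2nd ed., Graduate Texts in Mathematics 110, Springer, 1994.

\bibitem{MV}
D.~Masser and J.~D.~Vaaler,
\emph{Counting algebraic numbers with large height II},
Trans. Amer. Math. Soc. \textbf{359} (2007), 427--445.

\bibitem{Ol}
M.~Olechnowicz,
\emph{Heights and morphisms in number fields},
arXiv:2411.13522.

\bibitem{Peyre}
E.~Peyre,
\emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano},
Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem{Phillips}
T.~Phillips,
\emph{Points of bounded height in images of morphisms of weighted projective stacks with applications to counting elliptic curves},
arXiv:2201.10624.

\bibitem{Schanuel}
S.~H.~Schanuel,
\emph{Heights in number fields},
Bull. Soc. Math. France \textbf{107} (1979), 433--449.

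\bibitem{Siu}
H.~C.~Siu,
\emph{On the number of quadratic polynomials with a given portrait},
arXiv:2409.18074.

\bibitem{Widmer}
M.~Widmer,
\emph{Counting primitive points of bounded height},
Trans. Amer. Math. Soc. \textbf{362} (2010), 4793--4829.

\end{thebibliography}

\end{document}
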